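\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\al}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Infinite Order Amphicheiral Knots from a Single Braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Livingston proved that there are infinitely many prime, algebraically slice, strongly positive amphicheiral knots that are linearly independent in concordance. We give a short proof by iterating the satellite operation of one closed 3--braid. The operation preserves the symmetry, produces prime knots, and triples the degree of the branched cover in which a knot is detected. No selection of prime numbers and no concordance to a prime knot is needed.
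\end{abstract}

\section{Introduction}

Long \cite{lo} showed that strongly positive amphicheiral knots are algebraically slice, and that a composite one can fail to be slice. Flapan \cite{fl} then found a nonslice example that is prime. Livingston \cite{li} extended this to the following theorem, which we reprove here.

\begin{thm}\label{main}
There are prime, strongly positive amphicheiral, algebraically slice knots $K_1,K_2,\ldots$ whose concordance classes form a basis of a free abelian group of infinite rank.
\end{thm}

The proof in \cite{li} starts with sums $G\cs G^*$ of a genus one knot and its mirror image, and has three further parts. A row reduction argument on metabolizers gives infinite order. A study of the primes dividing $3m^2+3m+1$ exactly once gives an independent family. Finally, Flapan's construction is invoked to replace each member by a concordant prime knot with the same symmetry. Later work on knot reversal gives other independent families of the form $G\cs G^*$. One is due to T.~Kim and Livingston \cite{kl2}, and another, with a short proof by von Neumann $\rho$--invariants, to T.~Kim \cite{ki}. These knots are again composite, so a step like Flapan's is still needed to reach Theorem~\ref{main}.

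Our proof rests on an identity in the 3--strand braid group:
\begin{equation}\label{braid}
(s_1s_2)(s_1^{-1}s_2^{-1})=s_2^{-1}s_1 .
\end{equation}
Let $P$ be the closure of this braid, viewed as a satellite pattern. The left side shows that $P$ preserves strong positive amphicheirality. The right side shows that $P$ is unknotted, which makes its satellites prime. Since $P$ has winding number 3, a knot $P^m(K)$ contributes no homology to branched covers of degree dividing $3^m$, and this separates the iterates from one another. Thus one construction replaces both the number theory and Flapan's concordance. The Casson--Gordon theory we quote is contained in what \cite{li} quotes, and we need only one nonzero eigenvector over $\zz_7$.

Several ingredients are borrowed. The genus one knots, the eigenspaces of the deck transformation, and the use of large signatures to dominate an unknown constant come from \cite{li}. That the signatures of $G$ and $G^*$ add rather than cancel on an eigenspace is the mechanism there, and is made explicit by S.-G.~Kim and Livingston \cite[Theorem 4.2]{kl1}. Symmetries of satellites were analyzed by Hartley; see M.~H.~Kim and Wu \cite[Section 2]{kw}, who use unknotted braid patterns to build \emph{negative} amphicheiral knots. Obstructions to reversibility were carried over to cables in \cite{mi,ki}. The homology and primeness of satellites are classical \cite{lm,sc,li81}, and we prove the cases we use. What is new, as far as we know, is the use of the iterates of $P$ to obtain primeness and independence together.

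\section{Amphicheirality}

Knots are smooth and oriented, and $U$ is the unknot. The mirror image $K^*$ is obtained by reversing the orientation of $S^3$ but not that of $K$. A knot is \emph{strongly positive amphicheiral} if some orientation reversing involution of $S^3$ preserves the knot and its orientation.

Let $h$ be the involution $x\mapsto -x$ of $S^3=\rr^3\cup\{\infty\}$. Call a knot $K\subset \rr^3-\{0\}$ \emph{symmetric} if $h(K)=K$. A free involution of a circle preserves orientation, so symmetric knots are strongly positive amphicheiral. Every sum $G\cs G^*$ has a symmetric representative: take a round circle centered at $0$, tie $G$ into it inside a small ball $B$, and put the $h$--image of this knotted arc in $h(B)$.

Let $P\subset S^1\times D^2$ be the closure of the braid \eqref{braid}, oriented in the direction of $S^1$. The identity follows from the braid relation in the form $s_1s_2s_1^{-1}=s_2^{-1}s_1s_2$. The satellite $P(K)$ is the image of $P$ when $S^1\times D^2$ is identified with a $0$--framed tubular neighborhood of $K$. The closure of $s_2^{-1}s_1$ is unknotted in $S^3$, so $P(U)=U$.

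\begin{lemma}\label{sym}
If $K$ is symmetric, then $P(K)$ has a symmetric representative.
\end{lemma}

\begin{proof}
Regard $S^1$ and $D^2$ as subsets of $\mathbf C$, and let $g(z,u)=(-z,\bar u)$. Draw closed braids by projecting $D^2$ to its real diameter. Then $g$ rotates a diagram by a half turn and changes every crossing. If $s_1s_2$ is placed over one half of $S^1$, its $g$--image is $s_1^{-1}s_2^{-1}$ over the other half. So we may assume that $g(P)=P$.

In the manifold $(\rr^3-\{0\})/h$ the circle $K/h$ is an orientation reversing loop, so its tubular neighborhood is the nonorientable disk bundle $(S^1\times D^2)/g$. Hence $K$ has a tubular neighborhood $S^1\times D^2$ on which $h=g$. The longitude $\ell=S^1\times\{1\}$ is preserved by $h$, together with its orientation. Since $h$ reverses the orientation of $S^3$, we get $\lk(K,\ell)=-\lk(K,\ell)$. The neighborhood is therefore $0$--framed, and the $h$--invariant copy of $P$ inside it is $P(K)$.
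\end{proof}

\section{Results on Casson--Gordon invariants}

Let $q$ be a prime power, let $M_q(K)$ be the $q$--fold cyclic branched cover of $K$, and let $T$ be its canonical deck transformation. The group $H_1(M_q(K))$ is finite. By a \emph{character} we mean a homomorphism $\chi\colon H_1(M_q(K))\to\zz_7$. Casson and Gordon \cite{cg} assign to it a rational number $\sigma_1\tau(K,\chi)$. We put
\[
\sigma(K,\chi)=\sigma_1\tau(K,\chi)-\sigma_1\tau(K,0),
\]
so that $\sigma(K,0)=0$ by definition. The following three standard properties of $\sigma_1\tau$ pass to $\sigma$ by subtraction.

\begin{prop}[Casson--Gordon \cite{cg}]\label{slice}
For a slice knot $K$, there is a $T$--invariant subgroup $H\subset H_1(M_q(K))$ with $|H|^2=|H_1(M_q(K))|$ such that $\sigma(K,\chi)=0$ whenever $\chi(H)=0$.
\end{prop}

\begin{prop}[Gilmer \cite{gi}, Litherland \cite{lit}]\label{add}
Under the $T$--equivariant splitting $H_1(M_q(K\cs K'))=H_1(M_q(K))\oplus H_1(M_q(K'))$,
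\[
\sigma(K\cs K',\chi\oplus\chi')=\sigma(K,\chi)+\sigma(K',\chi').
\]
\end{prop}

Let $L$ be an unknotted circle disjoint from $K$. To \emph{tie a knot $J$ along $L$} is to replace a tubular neighborhood of $L$ by the exterior of $J$, exchanging meridian and longitude. The ambient space is again $S^3$, and the strands of $K$ through $L$ now follow $J$. If $V$ is a Seifert matrix for $J$, write $\sigma_{k/7}(J)$ for the signature of $(1-\omega)V+(1-\bar\omega)V^{\mathsf T}$ at $\omega=e^{2\pi ik/7}$. It vanishes for $k=0$, adds under connected sum, and changes sign under mirror image.

\begin{prop}[Litherland \cite{lit}; see also \cite{gl}]\label{tie}
Let $L_1,\ldots,L_r$ be an unlink disjoint from $K$ with all $\lk(K,L_i)=0$, and form $K'$ by tying $J_i$ along $L_i$ for each $i$. There is a $T$--equivariant identification $H_1(M_q(K'))=H_1(M_q(K))$ under which
\[
\sigma(K',\chi)=\sigma(K,\chi)+\sum_{i=1}^r\sum_x\sigma_{\chi(x)/7}(J_i),
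\]
where $x$ runs over the $q$ lifts of $L_i$ to $M_q(K)$.
\end{prop}

The usual statement has $r=1$. It can be applied repeatedly, because the identification preserves the classes of curves outside the modified region.

\section{The building blocks}

Let $\Lambda=\zz[t^{\pm1}]$. The Alexander module $\al(K)$ is the first homology of the infinite cyclic cover of the exterior $E(K)$. Projection induces an isomorphism
\begin{equation}\label{cover}
\al(K)/(t^q-1)\al(K)\cong H_1(M_q(K)),
\end{equation}
with $t$ acting as $T$ \cite[Section 5]{go}. We first record the effect of $P$ on this module; see \cite{lm} for general patterns.

\begin{lemma}\label{module}
Suppose that $\al(K)=\bigoplus_i\Lambda/(f_i(t))$, with summands generated by lifts of curves $L_i\subset E(K)$. Then $\al(P(K))=\bigoplus_i\Lambda/(f_i(t^3))$, with summands generated by lifts of the same curves.
\end{lemma}

\begin{proof}
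Write $E(P(K))=E(K)\cup Y$, where $Y$ is the exterior of $P$ in $S^1\times D^2$. A meridian of $K$ links $P(K)$ three times. So the preimage of $E(K)$ in the infinite cyclic cover consists of three copies of its own infinite cyclic cover. They are permuted cyclically by $t$, and $t^3$ acts on each as its deck transformation.

Each copy meets the preimage $\widetilde Y$ of $Y$ in an open annulus. The core of the annulus bounds, in that copy, a lifted Seifert surface for $K$. By Mayer--Vietoris, $\al(P(K))$ is the direct sum of the three copies of $\al(K)$ and the quotient of $H_1(\widetilde Y)$ by the three cores. This quotient does not depend on $K$, and taking $K=U$ shows that it is zero.
\end{proof}

Let $G$ be the boundary of a disk with two bands that has Seifert matrix
\[
V=\begin{pmatrix}0&2\\1&0\end{pmatrix},
\qquad\text{so that}\qquad
tV-V^{\mathsf T}=\begin{pmatrix}0&2t-1\\t-2&0\end{pmatrix}.
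\]
The second matrix presents $\al(G)$, with lifts of small circles around the two bands as generators \cite[Section 8C]{ro}. Name these circles $a_1$ and $b_1$ so that they generate the summands $\Lambda/(t-2)$ and $\Lambda/(2t-1)$ respectively.

Form the symmetric knot $G\cs G^*$ with $a_1$ and $b_1$ in the ball $B$, and set $a_2=h(b_1)$ and $b_2=h(a_1)$. The four circles form an unlink that misses a Seifert surface for $G\cs G^*$. Since $h$ changes the sign of linking numbers, it exchanges $t$ and $t^{-1}$. Thus $a_2$ generates a second summand $\Lambda/(t-2)$, and $b_2$ a second summand $\Lambda/(2t-1)$.

For $n\ge0$ let $R_n=P^n(G\cs G^*)$, formed in a neighborhood of $G\cs G^*$ that misses the four circles.

\begin{prop}\label{hom}
Let $w=3^n$.
\begin{enumerate}
\item If $q$ divides $w$, then $H_1(M_q(R_n))=0$.
\item If $q=3w$, then $H_1(M_q(R_n))\cong(\zz_7)^{4w}$. This group is generated by the lifts $x$ of $a_1,a_2$ and the lifts $y$ of $b_1,b_2$, and these satisfy $T^wx=2x$ and $T^wy=4y$.
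\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{module},
\[
\al(R_n)=\bigl(\Lambda/(t^w-2)\bigr)^2\oplus\bigl(\Lambda/(t^{-w}-2)\bigr)^2,
\]
with generators given by lifts of $a_1,a_2,b_1,b_2$ in that order. Now use \eqref{cover}. If $q$ divides $w$, the relation $t^q=1$ forces $1=2$ in each summand. If $q=3w$, it is equivalent to $8=1$, and $4$ is the inverse of $2$ modulo $7$.
\end{proof}

Given a knot $J$, form $G_J$ from $G$ by tying $J$ along $a_1$ and $J^*$ along $b_1$. Define
\[
K_{n,J}=P^n(G_J\cs G_J^*).
\]
By Lemma~\ref{sym}, this knot is strongly positive amphicheiral. Tying knots along the four circles changes neither the neighborhood of $G\cs G^*$ nor its $0$--framing. Hence $K_{n,J}$ is also the result of starting with $R_n$ and tying $J$ along $a_1,a_2$ and $J^*$ along $b_1,b_2$. (We suppress the string orientations of the tied knots, which do not affect their signatures.) By Proposition~\ref{tie}, we may identify $H_1(M_q(K_{n,J}))$ with $H_1(M_q(R_n))$.

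\section{Amphicheiral knots of infinite order in concordance}

Fix $n\ge1$, and let $w=3^n$ and $q=3w$. Let $C$ be the maximum of $|\sigma(R_n,\chi)|$ over the finitely many characters on $H_1(M_q(R_n))$. Choose a knot $J_n$ with
\[
\sigma_{k/7}(J_n)>C\qquad\text{for }k=1,\ldots,6.
\]
A sum of sufficiently many knots with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&2\end{smallmatrix}\right)$ will do. Indeed, $d=|1-\omega|^2\ge 2-2\cos(2\pi/7)>1/2$, and the Hermitian form of this matrix has trace $3d$ and determinant $d(2d-1)$, so its signature is $2$.

Set $K_n=K_{n,J_n}$.

\begin{lemma}\label{sign}
Let $\chi$ be a nonzero character on $H_1(M_q(K_n))$ with $\chi\circ T^w=\lambda\chi$. Then either $\lambda=2$ and $\sigma(K_n,\chi)>0$, or $\lambda=4$ and $\sigma(K_n,\chi)<0$.
\end{lemma}

\begin{proof}
With $x$ and $y$ as in Proposition~\ref{hom}, Proposition~\ref{tie} reads
\[
\sigma(K_n,\chi)=\sigma(R_n,\chi)+\sum_x\sigma_{\chi(x)/7}(J_n)-\sum_y\sigma_{\chi(y)/7}(J_n).
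\]
We also have $(\lambda-2)\chi(x)=0$ and $(\lambda-4)\chi(y)=0$ for all $x$ and $y$. The lifts generate, so $\chi$ is nonzero on at least one of them. If some $\chi(x)\neq0$, then $\lambda=2$ and every $\chi(y)$ is zero. The first sum then exceeds $C$ and the second vanishes. If some $\chi(y)\ne0$, then $\lambda=4$ and the two sums exchange roles.
\end{proof}

\begin{thm}\label{order}
If $c>0$ and $K'$ is a knot with $H_1(M_q(K'))=0$, then $cK_n\cs K'$ is not slice. In particular, $K_n$ has infinite order in concordance.
\end{thm}

\begin{proof}
Suppose that $K=cK_n\cs K'$ is slice, and take $H$ as in Proposition~\ref{slice}. The group $H_1(M_q(K))=H_1(M_q(K_n))^c$ is a nonzero $\zz_7$--vector space, and $H$ is a proper invariant subspace. So the characters vanishing on $H$ form a nonzero vector space on which $T^w$ acts. Over $\zz_7$,
\[
(T^w-1)(T^w-2)(T^w-4)=T^{3w}-1=0,
\]
so this space contains a nonzero eigenvector $\chi=(\chi_1,\ldots,\chi_c)$ of $T^w$. By Propositions~\ref{slice} and~\ref{add},
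\[
0=\sigma(K,\chi)=\sum_{\chi_i\neq0}\sigma(K_n,\chi_i).
\]
The nonzero $\chi_i$ are eigenvectors with a common eigenvalue. By Lemma~\ref{sign}, the terms of this nonempty sum are all positive or all negative, a contradiction.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

The knots $K_n$, $n\geq1$, are strongly positive amphicheiral by construction. Three properties remain.

\medskip
\noindent{\bf Linear independence}

\nopagebreak
Suppose that a nontrivial combination $c_nK_n\cs\cdots\cs c_rK_r$ is slice, where $n$ is the least index with nonzero coefficient. Passing to the concordance inverse, we may assume that $c_n>0$. For $m>n$ the number $q=3^{n+1}$ divides $3^m$, so $H_1(M_q(\pm K_m))=0$ by Proposition~\ref{hom}. This contradicts Theorem~\ref{order}.

\medskip
\noindent{\bf Algebraic sliceness}

\nopagebreak
This follows from Long's theorem, but it can also be seen directly. The knot $G_J$ has the same Seifert matrix as $G$, with zero diagonal, so $G_J\cs G_J^*$ is algebraically slice. Now suppose that $K$ bounds a surface $F$ whose Seifert form $\theta$ vanishes on a half rank summand $Z\subset H_1(F)$. By the right side of \eqref{braid}, $P(K)$ bounds three parallel copies of $F$ joined by two bands. This surface has first homology $H_1(F)^3$. Classes $u$ and $v$ on any two of the copies, equal or not, pair to $\theta(u,v)$ or $\theta(v,u)$. So the Seifert form vanishes on $Z^3$, and $P(K)$ is algebraically slice. By induction, so is $K_n$.

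\medskip
\noindent{\bf Primeness}

\nopagebreak
We have $K_n=P(K)$ with $K=K_{n-1,J_n}$, and both knots are nontrivial by Proposition~\ref{hom}(2). We use the classical innermost disk argument; compare \cite{sc,li81}. Let $N$ be the tubular neighborhood of $K$ containing $K_n$, and let $S$ be a sphere meeting $K_n$ transversely in two points. Isotope $S$ through such spheres until it meets $\partial N$ transversely in as few circles as possible.

Suppose that $S\cap\partial N\ne\emptyset$. Then $S$ has at least two innermost disks, and one of them, $D$, meets $K_n$ at most once. It is not a meridian disk of $N$, since $P$ has winding number 3. It is not a compressing disk in $E(K)$, since $K$ is nontrivial. Hence $\partial D$ bounds a disk $D'\subset\partial N$. The sphere $D\cup D'$ meets $K_n$ at most once, and so not at all. It bounds a ball in $N$ or in $E(K)$, as both are irreducible. This ball misses $K_n$, because $K_n$ is homologically nontrivial in $N$. Pushing the part of $S$ in the ball across $D'$ reduces the number of circles, a contradiction.

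Thus $S$ lies in $N$ and bounds a ball there. When $N$ is reembedded in $S^3$ in the standard way, the summand of $K_n$ in this ball becomes a summand of $P(U)=U$. It is trivial by the additivity of genus. Therefore $K_n$ is prime, and Theorem~\ref{main} is proved. \qed

\end{document}
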